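# Unification in the Description Logic $\mathcal{EL}^+$: Role Chains and General Ontologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unification modulo an ontology asks whether certain concept names can be defined so that given subsumptions follow from the ontology. The published decision procedures for the $\mathcal{EL}$ family require the ontology to be cycle-restricted, and they admit no role axioms beyond hierarchies and transitivity. We remove both restrictions. Unification in $\mathcal{EL}^+$, which allows arbitrary role chain axioms, is NExpTime-complete w.r.t. general ontologies and ExpTime-complete w.r.t. cycle-restricted ones. The first lower bound holds already for acyclic role inclusions, and the second for ontologies without concept inclusions.

## 1. Introduction

Description logics (DLs) describe an application domain by concepts, roles, and axioms relating them. The DL $\mathcal{EL}^+$ builds concepts from conjunction, existential restriction, and the top concept. Its ontologies consist of general concept inclusions (GCIs) and role inclusions (RIs) $r_1\circ\dots\circ r_k\sqsubseteq a$. Subsumption in this logic is decidable in polynomial time [5], and it forms the core of the profile OWL 2 EL, in which large medical ontologies are written.

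Unification was proposed in [9] for finding concepts that have been modelled twice. Suppose that an ontology contains the two descriptions
$$\mathsf{Injury}\sqcap\exists\mathsf{site}.\mathsf{Finger}\qquad\text{and}\qquad \mathsf{Injury}\sqcap\exists\mathsf{site}.\mathsf{Hand}\sqcap\exists\mathsf{site}.(\mathsf{Digit}\sqcap\exists\mathsf{part\_of}.\mathsf{Hand}),$$
and that we treat $\mathsf{Finger}$ as a variable. Without axioms, no substitution makes them equivalent. Given the RI $\mathsf{site}\circ\mathsf{part\_of}\sqsubseteq\mathsf{site}$, substituting $\mathsf{Digit}\sqcap\exists\mathsf{part\_of}.\mathsf{Hand}$ does. A unification procedure that ignores role chains thus misses such redundancies.

Without an ontology, unification in $\mathcal{EL}$ is NP-complete [8]. This remains true in the presence of GCIs, role hierarchies, and transitive roles if the ontology is *cycle-restricted*, that is, entails no subsumption $C\sqsubseteq\exists r_1.\cdots\exists r_k.C$ with $k\ge1$ [1, 2, 3]. These results rest on *locality*: a solvable problem has a unifier built from polynomially many atoms of the input. Decidability without the cycle restriction was left open in that work. For role chains, we know of no earlier decidability result, even in the absence of GCIs.

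We determine the complexity of unification in full $\mathcal{EL}^+$:

- It is **NExpTime-complete** w.r.t. general ontologies (Theorem 6.1).
- It is **ExpTime-complete** w.r.t. cycle-restricted ontologies (Theorem 6.2).

Two obstacles have to be overcome. First, role chains force us to use atoms $\exists a_1.\cdots\exists a_k.C$ whose role words grow and shrink like stacks. Second, a cyclic constraint such as $X\sqsubseteq^?\exists r.X$ asks for an infinite unfolding, which must be closed off by concepts of the ontology. We isolate the second obstacle as a synchronization problem on finite graphs. We then combine its solution with a finite description of the stacks, which we call a certificate.

Section 2 characterizes subsumption, and Section 3 brings unification problems into a normal form. Section 4 deals with cyclic constraints. The upper bounds are proved in Section 5 and the lower bounds in Section 6. Sections 7 and 8 discuss related work and remaining questions.

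## 2. Subsumption in $\mathcal{EL}^+$

*Concept terms* are built from concept names and $\top$ using $C\sqcap D$ and $\exists r.C$, where $r$ is a role name. An interpretation maps concept names to subsets of its domain and role names to binary relations. It interprets $\top$ as the domain, $\sqcap$ as intersection, and $\exists r.C$ as the set of elements with an $r$-successor in $C$.

An *ontology* $\mathcal O$ is a finite set of GCIs $C\sqsubseteq D$ and RIs $r_1\circ\dots\circ r_k\sqsubseteq a$ with $k\ge1$. Its *models* are the interpretations in which these inclusions hold. With $\mathcal O$ fixed, we write $C\sqsubseteq D$ if this inclusion holds in all models, and $C\equiv D$ if the converse holds as well.

*Atoms* are concept names and existential restrictions. Every concept term is a conjunction of its *top-level atoms*, the empty conjunction being $\top$. For a word $w=a_1\dots a_k$ of role names, $\exists w.C$ abbreviates $\exists a_1.\cdots\exists a_k.C$, and $\exists\varepsilon.C$ is $C$. Each RI $r_1\circ\dots\circ r_k\sqsubseteq a$ gives rewrite steps $av\Rightarrow r_1\dots r_kv$, which apply *only at the left end* of a word. Clearly, $a\Rightarrow^*w$ implies $\exists w.C\sqsubseteq\exists a.C$.

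Fix a finite set $S$ of concept terms that contains $\top$ and both sides of every GCI and is closed under subterms. Let $h(C)=0$ if $C\in S$. Otherwise, let $h(C)$ be one more than the nesting depth of existential restrictions in $C$. The set $\mathsf{base}(C)\subseteq S$ consists of

- the concept names in $S$ that are top-level atoms of $C$, and
- all $\exists a.E\in S$ for which there are a top-level atom $\exists r.C'$ of $C$ and a word $w$ with $a\Rightarrow^*rw$ and $C'\sqsubseteq\exists w.E$.

Every element of $\mathsf{base}(C)$ subsumes $C$. The next lemma uses the usual canonical model construction [5].

**Lemma 2.1.** *Let $C,D$ be concept terms.*

*(a) If $C\sqsubseteq\exists a.D$, then there are an atom $\exists r.C'$ and a word $w$ with $a\Rightarrow^*rw$ and $C'\sqsubseteq\exists w.D$, such that $\exists r.C'$ is a top-level atom of $C$ or an element of $S$ that subsumes $C$.*

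*(b) If $C\sqsubseteq\exists w.D$, then there is $C'\sqsubseteq D$ with $C\sqsubseteq\exists w.C'$ and $h(C')\le\max(h(C)-|w|,0)$.*

*(c) For $E\in S$, we have $C\sqsubseteq E$ iff $\bigsqcap\mathsf{base}(C)\sqsubseteq E$.*

*Proof.* Let $t(C)=\{E\in S\mid\bigsqcap\mathsf{base}(C)\sqsubseteq E\}$. We define an interpretation $\mathcal I$ whose elements are all concept terms. Put $C\in A^{\mathcal I}$ if $A$ is a top-level atom of $C$ or belongs to $t(C)$. Draw a *basic $r$-edge* from $C$ to $C'$ if $\exists r.C'$ is a top-level atom of $C$ or belongs to $t(C)$. Interpret the roles by the least relations that contain the basic edges and satisfy the RIs.

Induction on this closure shows two things about any $(C,C'')\in a^{\mathcal I}$. First, $C\sqsubseteq\exists a.C''$. Second, there are a basic $r$-edge from $C$ to some $C'$ and a word $w$ with $a\Rightarrow^*rw$ that labels a path from $C'$ to $C''$ in $\mathcal I$. By induction on $D$, it follows that $C\in D^{\mathcal I}$ implies $C\sqsubseteq D$. Induction on nesting depth gives $C\in C^{\mathcal I}$.

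We claim that, for $E\in S$, we have $C\in E^{\mathcal I}$ iff $E\in t(C)$. In an induction on $E$, only the case $E=\exists a.E'$ is not immediate. If $E\in t(C)$, use the basic edge to $E'$. If $C\in E^{\mathcal I}$, there is a basic $r$-edge to some $C'$ with $a\Rightarrow^*rw$ and $C'\sqsubseteq\exists w.E'$. If this edge comes from a top-level atom, then $E\in\mathsf{base}(C)$. Otherwise, $\exists r.C'\in t(C)$ and $\exists r.C'\sqsubseteq E$. In both cases, $E\in t(C)$.

By the claim, $\mathcal I$ satisfies the GCIs. Hence $C\sqsubseteq D$ iff $C\in D^{\mathcal I}$, which yields (a) and (c). For (b), note that every role edge comes from a nonempty chain of basic edges. A basic edge either ends in $S$ or decreases $h$, and no basic edge leaves $S$. ∎

## 3. Unification

We divide the concept names into *variables* and *constants*. Concept terms without variables are *ground*, and ontologies contain only ground terms.

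**Definition 3.1.** A *unification problem* $\Gamma$ is a finite set of constraints $C\sqsubseteq^?D$. A *unifier* of $\Gamma$ w.r.t. $\mathcal O$ is a substitution $\sigma$ of ground terms for the variables such that $\sigma(C)\sqsubseteq\sigma(D)$ for all these constraints. *Unification* is the problem of deciding, given $\mathcal O$ and $\Gamma$, whether a unifier exists.

The following two polynomial reductions are used only in Section 5.

### 3.1. Reduction to binary role inclusions

An RI $r_1\circ\dots\circ r_k\sqsubseteq a$ with $k>2$ can be replaced by $r_1\circ r_2\sqsubseteq q$ and $q\circ r_3\circ\dots\circ r_k\sqsubseteq a$, where $q$ is new. The new ontology entails the old one. Conversely, every model of the old ontology becomes a model of the new one if $q$ is interpreted as $r_1\circ r_2$. Replacing $\exists q$ by $\exists r_1.\exists r_2$ thus translates subsumptions back. Hence unifiability and cycle-restrictedness are preserved, and we may assume $k\le2$.

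### 3.2. Reduction to flat unification problems

Let $S$ consist of $\top$, the subterms of the GCIs, and the constants of $\Gamma$. Let $V$ consist of $S$ and the variables. By introducing a variable for each complex subterm of $\Gamma$, as in [8], we may assume that all constraints have one of the forms
$$x\sqcap y\sqsubseteq^?z,\qquad \exists r.x\sqsubseteq^?z,\qquad x\sqsubseteq^?\exists r.y\qquad(x,y,z\in V).$$
The first two are *lower constraints*, written $L\sqsubseteq^?z$, and the third is an *upper constraint*. We denote by $\Sigma$ the set of role names in $\mathcal O$ and $\Gamma$.

## 4. Solving cyclic constraints

A cycle in the ontology does not by itself make cyclic constraints solvable.

**Example 4.1.** The constraint $X\sqsubseteq^?\exists r.X$ has the unifier $X\mapsto A$ w.r.t. $\{A\sqsubseteq\exists r.A\}$. It has none w.r.t. $\{A\sqsubseteq\exists r.B,\ B\sqsubseteq\exists r.A\}$. Indeed, Lemma 4.4 below would provide some $d\in S$ with $d\sqsubseteq\exists r.d$, and there is no such $d$.

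A *token graph* has a finite set $U$ of vertices, a finite set $D_u$ of *places* for each $u\in U$, and a set $\Theta$ of *arrows* $\theta=(u,R_\theta,u')$ with $R_\theta\subseteq D_u\times D_{u'}$. When the arrow $\theta$ is traversed, a token on a place $d$ may move to any $R_\theta$-successor of $d$. For a path $\pi$ of arrows, $R_\pi$ is the composition of their relations. A *cycle* is a nonempty closed path. An arrow is *serial* if every $d\in D_u$ has a successor. We write $D=\bigcup_uD_u$.

A set $Z\subseteq D_u$ *merges in $0$ steps* at $u$ if $|Z|\le1$. It *merges in $k+1$ steps* if, for every arrow $(u,R,u')$, some $Z'\subseteq D_{u'}$ merges in $k$ steps at $u'$ and contains an $R$-successor of each element of $Z$.

**Definition 4.2.** A token graph is *synchronizing* if the following hold.

- **(S1)** For some $N\ge1$, every $D_u$ merges in $N$ steps at $u$.
- **(S2)** For every cycle $\pi$ at a vertex $u$, there is $d\in D_u$ with $(d,d)\in R_\pi$ such that each $d'\in D_u$ satisfies $(d',d)\in R_\pi^k$ for some $k\ge0$.

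Both conditions survive the deletion of arrows. Condition (S1) implies that all arrows are serial. If all arrows are serial, then merging in $k$ steps implies merging in $k+1$ steps. A token graph without cycles is synchronizing iff its arrows are serial.

**Lemma 4.3.** *Whether a token graph is synchronizing can be decided in time polynomial in $|U|$ and $2^{|D|^2}$.*

*Proof.* Check seriality. The families of merging sets then increase with $k$, so they stabilize after at most $|U|\cdot2^{|D|}$ rounds. For (S2), compute all triples $(u,R_\pi,u')$ by closing $\Theta$ under composition. ∎

### 4.1. From concepts to token graphs

**Lemma 4.4.** *Let $(C_u)_{u\in U}$ be a finite family of concept terms and $D_u=\{d\in S\mid d\sqsubseteq C_u\}$. Whenever $C_u\sqsubseteq\exists w.C_{u'}$ with $w\ne\varepsilon$, draw an arrow from $u$ to $u'$ with the relation $\{(d,d')\in D_u\times D_{u'}\mid d\sqsubseteq\exists w.d'\}$. This token graph is synchronizing.*

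*Proof.* By Lemma 2.1(b),
$$d\in S\text{ and }d\sqsubseteq\exists w.C\quad\text{imply}\quad d\sqsubseteq\exists w.d'\text{ for some }d'\in S\text{ with }d'\sqsubseteq C.\tag{1}$$
In particular, all arrows are serial.

For (S1), let $Z(C)=\{d\in S\mid d\sqsubseteq C\}$. We show by induction on $h(C)$ that $Z(C)$ merges in $h(C)+1$ steps at $u$ whenever $C\sqsubseteq C_u$. Consider an arrow to $u'$ with word $w$, and apply Lemma 2.1(b) to $C\sqsubseteq\exists w.C_{u'}$ to obtain $C'$. If $C'\in S$, take $Z'=\{C'\}$. Otherwise $h(C')<h(C)$, and $Z'=Z(C')$ works by (1) and induction. Since $D_u=Z(C_u)$, this proves (S1).

For (S2), let $\pi$ be a cycle at $u$ with words $w_1,\dots,w_k$ and successive end vertices $u_1,\dots,u_k=u$. Put
$$\Phi(B)=\exists w_1.(C_{u_1}\sqcap\exists w_2.(C_{u_2}\sqcap\cdots\exists w_k.(C_{u_k}\sqcap B)\cdots)).$$
The term $B_0=C_u$ satisfies $B_0\sqsubseteq\Phi(B_0)$. If $B_j\sqsubseteq\Phi(B_j)$, then $k$ applications of Lemma 2.1(b) give $B_{j+1}\sqsubseteq B_j$ with $B_j\sqsubseteq\Phi(B_{j+1})$ and $h(B_{j+1})\le\max(h(B_j)-1,0)$. Consequently, $B_{j+1}\sqsubseteq\Phi(B_{j+1})$.

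For $j=h(C_u)+1$, the term $d=B_j$ belongs to $D_u$ and satisfies $d\sqsubseteq\Phi(d)$. Moreover, every $d'\in D_u$ satisfies $d'\sqsubseteq B_0\sqsubseteq\Phi^j(d)$. Repeated use of (1) gives $(d,d)\in R_\pi$ and $(d',d)\in R_\pi^j$. ∎

### 4.2. From token graphs to concepts

For the converse, we move tokens so that their place depends only on a bounded part of the past. We use a form of Krieger's marker lemma [14], whose short proof we include. It relies on the theorem of Fine and Wilf [12]: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. As a consequence, two consecutive factors of length $2N$ in a word have the same least period if both have a period below $N$.

**Lemma 4.5.** *For a finite alphabet and $N\ge2$, there is a set of words of a common length $\ell$, called* markers, *with two properties.*

1. *In any word, distinct occurrences of markers end at least $N$ positions apart.*
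2. *For every $M$ there is $M'$ such that each word of length $M'$ without markers has a factor of length $M$ with a period below $N$.*

*Proof.* List the words $y_1,\dots,y_s$ of length $2N$ that have no period below $N$. We mark positions of a bi-infinite word in $s$ rounds. In round $j$, mark every position at which $y_j$ ends, unless a position at distance below $N$ was marked in an earlier round. Two occurrences of $y_j$ end at least $N$ apart, so all marked positions are at least $N$ apart.

Whether a position is marked depends only on the letters within distance $c=(s+2)N$. Let the markers be the factors of length $2c+1$ centred at marked positions. This gives the first property.

For the second, take a word of length $M+2c+2N$ without markers and extend it to a bi-infinite word. None of its $M$ middle positions is within distance below $N$ of a marked position. The factors of length $2N$ ending at these positions thus have periods below $N$. They all have the same least period, which is then a period of their union. ∎

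**Lemma 4.6.** *For a synchronizing token graph, there are $K\ge1$ and a map $\varphi$ that assigns to each path of length $K$ a place of its last vertex, such that:*

*(i) $(\varphi(\theta\pi),\varphi(\pi\theta'))\in R_{\theta'}$ for every path $\theta\pi\theta'$ of length $K+1$.*

*(ii) For each $u$ and $d\in D_u$, there is a map $f$ from the paths of length at most $K$ starting at $u$ to places of their last vertices, with $f(\varepsilon)=d$, $(f(\pi),f(\pi\theta))\in R_\theta$, and $f(\pi)=\varphi(\pi)$ for $|\pi|=K$.*

*Proof.* Take $N\ge2$ as in (S1), fix choices of the sets $Z'$ in the definition of merging, and take markers over the alphabet $\Theta$.

Call a cycle *primitive* if it is not a proper power. The rotations of a primitive cycle are pairwise distinct. We apply (S2) to one cycle from each rotation class and follow a token from $d$ back to $d$. This assigns to every primitive cycle $\pi$ a place $g(\pi)$ of its first vertex, such that $(g(\theta\pi'),g(\pi'\theta))\in R_\theta$.

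For a place $d$ of the first vertex of $\pi$, let $\mathrm{dist}_\pi(d)$ be the least $k$ such that a token can move from $d$, along the first $k$ arrows of $\pi\pi\pi\cdots$, to $g(\pi')$, where $\pi'$ is $\pi$ rotated $k$ times. This number exists by seriality and (S2). It is less than $|\pi|\cdot|D|$, because a shortest route does not repeat a pair of a place and a rotation.

*A rule for moving tokens.* Let $\theta_1\theta_2\cdots$ be a path, and put $\Lambda=\ell+2N$. In step $i>\Lambda$, a token moves to an $R_{\theta_i}$-successor of least cost, with ties broken by a fixed order on $D$. The costs are defined by the first applicable case.

- Suppose a marker ends at a position $j$ with $i-N\le j<i$. There is at most one such $j$. Let $Z_j$ be the set of all places at position $j$, and let $Z_{j+1},\dots,Z_i$ be the sets chosen for merging it in $N$ steps along $\theta_{j+1}\dots\theta_i$. Places in $Z_i$ cost $0$, and the others cost $1$.
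- Suppose the last $2N$ arrows have least period $p<N$. Then the last $p$ arrows form a primitive cycle $\pi$, and a place $d$ costs $\mathrm{dist}_\pi(d)$.
- Otherwise, all places cost $0$.

The move depends only on the current place and the last $\Lambda$ arrows.

*The rule synchronizes.* Take $M'$ from Lemma 4.5 for $M=2N+N|D|$, and let $K_0=M'+N$. We claim that all tokens placed at a position $i_0\ge\Lambda$ coincide at position $i_0+K_0$. Tokens that have met stay together, so it suffices to find one meeting.

If a marker ends at some $j\in[i_0,i_0+M']$, the tokens pass through $Z_j,\dots,Z_{j+N}$, and the last of these sets has at most one element. Otherwise, $\theta_{i_0+1}\dots\theta_{i_0+M'}$ has a factor of length $M$ with a period below $N$. In the last $N|D|+1$ steps of this factor the second case applies, with successive rotations of one cycle. The cost of each token is below $N|D|$ after the first of these steps. It then decreases in each step until it is $0$, and stays $0$. Only one place has cost $0$, which proves the claim.

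*The map $\varphi$.* Let $K=|U|+\Lambda+K_0$. The first $|U|$ arrows of a path of length $K$ contain a cycle. By (S2) and seriality, there is therefore a place at position $K-K_0$. Let $\varphi(\pi)$ be the common final place of all tokens that start at this position and follow the rule.

For (i), follow one token along $\theta\pi\theta'$ from position $K-K_0$. It is on $\varphi(\theta\pi)$ at position $K$. Its last $K_0$ moves depend only on arrows of $\pi\theta'$, so it is on $\varphi(\pi\theta')$ at position $K+1$. For (ii), move the token to the first available successor for $K-K_0$ steps, and follow the rule afterwards. ∎

**Lemma 4.7.** *Consider a synchronizing token graph with $D\subseteq S$. Let $\mathcal E$ be a finite set of triples $(u,w,u')$, each associated with an arrow $(u,R,u')$ such that $d\sqsubseteq\exists w.d'$ for all $(d,d')\in R$. Let $G_u$ be ground terms with $d\sqsubseteq G_u$ for all $d\in D_u$. Then there are ground terms $T_u$ such that*
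$$d\sqsubseteq T_u\sqsubseteq G_u\quad(d\in D_u),\qquad T_u\sqsubseteq\exists w.T_{u'}\quad((u,w,u')\in\mathcal E),$$
*where $T_u\sqsubseteq G_u$ also holds if $D_u$ is empty.*

*Proof.* Take $K$ and $\varphi$ from Lemma 4.6. For $|\pi|=K$, let $T(\pi)=\varphi(\pi)$. For a shorter path $\pi$ ending in $u$, let $T(\pi)$ be the conjunction of $G_u$ and the terms $\exists w.T(\pi\theta)$, for all $(u,w,u')\in\mathcal E$ with associated arrow $\theta$. Let $T_u=T(\varepsilon_u)$, where $\varepsilon_u$ is the empty path at $u$. Clearly, $T_u\sqsubseteq G_u$.

Downward induction on $|\pi|<K$ shows that $T(\theta\pi)\sqsubseteq T(\pi)$. For $|\pi|=K-1$, this follows from (i) and the assumptions on $\mathcal E$ and $G_u$. For shorter $\pi$, the two terms have corresponding conjuncts, to which the induction hypothesis applies. Hence $T_u\sqsubseteq\exists w.T(\theta)\sqsubseteq\exists w.T_{u'}$.

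Similarly, downward induction shows $f(\pi)\sqsubseteq T(\pi)$ for the map $f$ from (ii). In particular, $d\sqsubseteq T_u$. ∎

## 5. Certificates for unifiability

Let $\mathcal O$ and $\Gamma$ be as in Section 3.2, with RIs of length at most two. A constraint $\exists r.x\sqsubseteq^?z$ turns an atom $\exists av.C$ required of $z$ into a term $\exists wv.C$ required of $x$, where $a\Rightarrow^*rw$. The words may therefore grow. We keep them bounded by *cuts*, which replace $C$ by a stronger element of $S$. To deal with upper constraints, we approximate the value of each variable at $m=|V|^2+1$ *levels*. Below these levels, Lemma 4.7 takes over.

A certificate is based on a directed graph, possibly infinite, with the following properties.

- Every node $p$ is a leaf or has exactly one successor $p[a]$ for each $a\in\Sigma$.
- The paths from each node have bounded length. The maximal length is the *rank* of the node.
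- A nonempty set of non-leaves is distinguished as the set of *roots*.

We put $p[\varepsilon]=p$ and $p[aw]=p[w][a]$. A *position* is a pair $(\rho,w)$ such that $\rho$ is a root and $\rho[w]$ exists.

The *targets* are the elements of $S$, the pairs in $V\times\{1,\dots,m\}$, and a symbol $*$. Each node $p$ is labelled with a set $B_p\subseteq S$ and, for every target $\tau$, a set $P_p(\tau)\subseteq V$. In addition, there are global sets $P(\tau)\subseteq V$ for $\tau\ne*$, and $\mathsf{tp}(L)\subseteq S$ for the left-hand sides $L$ of lower constraints.

Intuitively, $x\in P_{\rho[w]}(\tau)$ says that the value of $x$ is subsumed by $\exists w.\tau$. Here $(u,i)$ stands for the approximation of $u$ at level $i$, and $*$ for a ground term that depends on $\rho$. We use the abbreviations
$$D_u=S\cap P(u,m),\qquad P_p(u,0)=\bigcup_{d\in D_u}P_p(d),$$
$$Q_p(\tau)=\{(r,x,a)\mid a\Rightarrow^*rw\text{ and }x\in P_{p[w]}(\tau)\text{ for some }w\},$$
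$$\mathsf{base}_\rho(x\sqcap y)=\{e\in S\mid x\in P(e)\text{ or }y\in P(e)\},\qquad \mathsf{base}_\rho(\exists r.x)=\{\exists a.e\in S\mid(r,x,a)\in Q_\rho(e)\}.$$

We call $z\in V$ *supported at* $(p,a,\tau)$ if every lower constraint $L\sqsubseteq^?z$ satisfies one of the following:

- $P_{p[a]}(\tau)$ contains an element of $\mathsf{tp}(L)$;
- $L=x\sqcap y$, and $P_{p[a]}(\tau)$ contains $x$ or $y$;
- $L=\exists r.x$, and $(r,x,a)\in Q_p(\tau)$.

**Definition 5.1.** Such a labelled graph is a *certificate* if the following conditions hold for all nodes $p$, roots $\rho$, targets $\tau$, elements $d,e\in S$, and levels $1\le i,j\le m$. Conditions on $p[a]$ apply whenever this node exists.

**(I)** *Roots.* We have $P_\rho(\tau)=P(\tau)$ for $\tau\neq*$, $e\in P(e)$, and $S\cap P(u,i)\subseteq D_u$. If $d\in P(e)$, then $d\sqsubseteq e$. Moreover, $B_\rho=S\cap P_\rho(*)$ and $B_{p[a]}=B_p$.

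**(II)** *Elements of $S$.* If $d\in P_{p[a]}(\tau)$, then $d\sqsubseteq\exists a.d'$ for some $d'\in S\cap P_p(\tau)$.

**(III)** *Upper constraints.* If $x\sqsubseteq^?\exists r.y$ is an upper constraint, then $x\in P_{\rho[r]}(y,m)$.

**(IV)** *Types.* For each lower constraint $L\sqsubseteq^?z$, every element of $\mathsf{tp}(L)$ subsumes $\bigsqcap\mathsf{base}_\rho(L)$, and $z\in P(e)$ implies $e\in\mathsf{tp}(L)$.

**(V)** *Support or cut.* Every $z\in P_{p[a]}(u,i)$ is supported at $(p,a,(u,i))$ or belongs to $P_{p[a]}(u,0)$. For every $z\in P_{p[a]}(*)$, either $z$ is supported at $(p,a,*)$, or $p$ is not a root and $z\in P_{p[a]}(d')$ for some $d'\in B_p$.

**(VI)** *Links.* For every $p$ and $e$, there is a root $\rho'$ with $P_{\rho'}(*)=P_p(e)$ and $P_{p[a]}(e)\subseteq P_{\rho'[a]}(*)$ for all $a$.

**(VII)** *Inheritance.* Let $x\in P(u,i)$. Then $u\in P_p(*)$ implies $x\in P_p(*)$, and $u\in P_{p[a]}(u',j)$ implies $x\in P_{p[a]}(u',\min(j,i-1))$.

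**(VIII)** *Cycles.* The following token graph is synchronizing. Its vertex set is $V$, with places $D_u$. Whenever $u\in P_{p[a]}(u',j)$, it has an arrow from $u$ to $u'$ with the relation $\{(d,d')\in D_u\times D_{u'}\mid d\in P_{p[a]}(d')\}$.

### 5.1. Soundness

**Lemma 5.2.** *If there is a finite certificate, then $\Gamma$ has a unifier.*

*Proof.* A finite certificate has finitely many positions. For every position $(\rho,v)$ and $e\in S$, fix a root $\rho'$ as in (VI) for $\rho[v]$ and $e$. We call $(\rho',\exists v.e)$ an *instance*. For $x\in V$, define
$$G_x=\bigsqcap\{\exists w.\beta\mid(\rho,\beta)\text{ is an instance and }x\in P_{\rho[w]}(*)\}.$$

*Elements of $S$.* Let $d\in S$. By (II) and induction on $w$,
$$d\in P_{\rho[w]}(\tau)\quad\text{implies}\quad d\sqsubseteq\exists w.d'\text{ for some }d'\in S\cap P_\rho(\tau).\tag{2}$$
Together with (I), this shows that $d\in P_{\rho[w]}(e)$ implies $d\sqsubseteq\exists w.e$. By (VI), for every instance $(\rho,\beta)$, all elements of $B_\rho=S\cap P_\rho(*)$ are thus subsumed by $\beta$. Applying (2) with $\tau=*$ gives $d\sqsubseteq G_d$. If $d\in D_u$, then every conjunct of $G_u$ is a conjunct of $G_d$ by (VII), so $d\sqsubseteq G_u$.

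*The substitution.* Let $\mathcal E$ consist of all $(u,w,u')$ such that $w\ne\varepsilon$ and $u\in P_{\rho[w]}(u',j)$ for some root $\rho$ and $j\geq 1$. Associate each triple with the arrow of (VIII) given by one such node $\rho[w]$. We have just verified the assumptions of Lemma 4.7, which provides terms $T_u$. Put $F_u^0=T_u$ and, for $1\le i\le m+1$,
$$F_u^i=G_u\sqcap\bigsqcap\{\exists w.F_{u'}^{\min(j,i-1)}\mid w\ne\varepsilon,\ j\ge1,\ u\in P_{\rho[w]}(u',j)\text{ for some root }\rho\}.$$
Lemma 4.7 gives $F_u^0\sqsubseteq F_u^1$, and induction gives $F_u^i\sqsubseteq F_u^{i+1}$ for all $i\le m$. Hence
$$d\sqsubseteq F_u^i\qquad\text{for all }d\in D_u\text{ and all }i.\tag{3}$$
Let $c(u)=F_u^{m+1}$, and define $\gamma(X)=c(X)$ for the variables $X$.

*The labels are correct.* Write $\langle e\rangle=e$ and $\langle u,i\rangle=F_u^i$ for $0\le i\le m$. When an instance $(\rho,\beta)$ is given, write $\langle*\rangle=\beta$. We claim that
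$$x\in P_{\rho[w]}(\tau)\quad\text{implies}\quad c(x)\sqsubseteq\exists w.\langle\tau\rangle.\tag{4}$$

- For $\tau=*$, this holds by the definition of $G_x$.
- For $\tau=e$, the instance $(\rho',\exists w.e)$ has $x\in P_{\rho'}(*)$, so $\exists w.e$ is a conjunct of $G_x$.
- For $\tau=(u,0)$, use the previous case and (3).
- For $\tau=(u,i)$ with $i\ge1$ and $w\ne\varepsilon$, the term $\exists w.F_u^i$ is a conjunct of $c(x)$.
- For $\tau=(u,i)$ with $i\ge1$ and $w=\varepsilon$, condition (VII) and the previous cases show that each conjunct of $F_u^i$ subsumes $c(x)$.

For $d\in S$, we get $c(d)\sqsubseteq d$ from (I) and (4). Conversely, $d\sqsubseteq G_d$, and the other conjuncts of $c(d)$ subsume $d$ by (2), (I), and (3). Thus $\gamma(x)\equiv c(x)$ for all $x\in V$.

*Upper constraints.* For $x\sqsubseteq^?\exists r.y$, condition (III) and (4) give $c(x)\sqsubseteq\exists r.F_y^m\sqsubseteq\exists r.c(y)$.

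*Lower constraints.* Fix $L\sqsubseteq^?z$. By (4), each element of $\mathsf{base}_\rho(L)$ subsumes $\gamma(L)$. By (IV), so does each element of $\mathsf{tp}(L)$. Next,
$$\text{if }z\text{ is supported at }(\rho[w],a,\tau),\text{ then }\gamma(L)\sqsubseteq\exists aw.\langle\tau\rangle.\tag{5}$$
In the first two cases of support, this is immediate from (4). In the third, $L=\exists r.x$, and $x\in P_{\rho[w'w]}(\tau)$ for some $w'$ with $a\Rightarrow^*rw'$. Then $\gamma(L)\sqsubseteq\exists rw'w.\langle\tau\rangle\sqsubseteq\exists aw.\langle\tau\rangle$.

We deduce that
$$z\in P_{\rho[v]}(e)\quad\text{implies}\quad\gamma(L)\sqsubseteq\exists v.e.\tag{6}$$
For $v=\varepsilon$, use (IV). For $v=av'$, consider the instance $(\rho',\exists v'.e)$ chosen for $(\rho,v')$ and $e$. By (VI), $z\in P_{\rho'[a]}(*)$. As $\rho'$ is a root, (V) says that $z$ is supported at $(\rho',a,*)$, and (5) applies.

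It remains to check that every conjunct of $c(z)$ subsumes $\gamma(L)$. First consider $\exists w.\beta$, where $(\rho,\beta)$ is an instance and $z\in P_{\rho[w]}(*)$. If $w=\varepsilon$, use (VI) and (6). Otherwise, by (V), either (5) applies, or $z\in P_{\rho[w]}(d)$ for some $d\in B_\rho$. In the latter case, (6) gives $\gamma(L)\sqsubseteq\exists w.d\sqsubseteq\exists w.\beta$.

Finally, consider $\exists w.F_u^j$, where $w\ne\varepsilon$ and $z\in P_{\rho[w]}(u,j)$. Again, either (5) applies, or $z\in P_{\rho[w]}(d)$ for some $d\in D_u$. In the latter case, (6) and (3) give $\gamma(L)\sqsubseteq\exists w.d\sqsubseteq\exists w.F_u^j$. ∎

### 5.2. Completeness

**Lemma 5.3.** *If $\Gamma$ has a unifier, then there is a certificate. If $\mathcal O$ is cycle-restricted, its token graph can be chosen without cycles.*

*Proof.* Let $\sigma$ be a unifier. For $x,u\in V$ with $\sigma(x)\sqsubseteq\sigma(u)$, put
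$$\mu(x,u)=\min\{h(C)\mid\sigma(x)\sqsubseteq C\sqsubseteq\sigma(u)\}.$$
Choose natural numbers $k_0<\dots<k_m$ with $k_0=0$ and $k_1=1$ that include all values of $\mu$. The *level* of a concept term $C$ is the largest $i$ with $k_i\le h(C)$. The terms of level $0$ are exactly the elements of $S$. Let $H=\max(1,\max_{x\in V}h(\sigma(x)))$.

For each term $\beta=\exists v.e$ with $v\in\Sigma^*$ and $e\in S$, take a tree with nodes $(\beta,w)$ for $w\in\Sigma^*$ and $|w|\le H_\beta$. Its root is $(\beta,\varepsilon)$, and $(\beta,w)[a]=(\beta,aw)$. The number $H_\beta\ge1$ is chosen large enough to meet finitely many requirements stated below. For $p=(\beta,w)$, define
$$\begin{aligned}
P_p(e)&=\{x\mid\sigma(x)\sqsubseteq\exists w.e\},\\
P_p(*)&=\{x\mid\sigma(x)\sqsubseteq\exists w.\beta\},\\
P_p(u,i)&=\{x\mid\sigma(x)\sqsubseteq\exists w.C\text{ for some }C\sqsubseteq\sigma(u)\text{ of level at most }i\},\\
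B_p&=\{d\in S\mid d\sqsubseteq\beta\}.
\end{aligned}$$
Let $P(\tau)$ be the common value of $P_\rho(\tau)$ at the roots, and let $\mathsf{tp}(L)=\{e\in S\mid\sigma(L)\sqsubseteq e\}$. Then $D_u=\{d\in S\mid d\sqsubseteq\sigma(u)\}$, so the third equation also describes $P_p(u,0)$.

Conditions (I) and (III) are immediate, and (II) follows from (1). For (VI) at $(\beta,w)$ and $e$, take the root of the tree for $\exists w.e$. Condition (VIII) follows from Lemma 4.4 with $C_u=\sigma(u)$. A cycle of the token graph yields $\sigma(u)\sqsubseteq\exists w.\sigma(u)$ with $w\ne\varepsilon$, which is impossible if $\mathcal O$ is cycle-restricted.

*Condition (IV).* By Lemma 2.1(c), it suffices to show that $\mathsf{base}(\sigma(L))\subseteq\mathsf{base}_\rho(L)$. If $L=x\sqcap y$, each element of the left-hand set subsumes $\sigma(x)$ or $\sigma(y)$. If $L=\exists r.x$, each element $\exists a.e$ has a witness $w$ with $a\Rightarrow^*rw$ and $\sigma(x)\sqsubseteq\exists w.e$. We require $H_\beta\ge|w|$ for one witness of each such element.

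*Condition (V).* Let $p=(\beta,w)$ and $z\in P_{p[a]}(\tau)$, where $\tau\notin S$. Then $\sigma(z)\sqsubseteq\exists aw.C$, where either $\tau=*$ and $C=\beta$, or $\tau=(u,i)$ and $C\sqsubseteq\sigma(u)$ has level at most $i$.

If $|aw|>H$, then $p$ is not a root, and Lemma 2.1(b) gives $d\in S$ with $d\sqsubseteq C$ and $\sigma(z)\sqsubseteq\exists aw.d$. This is the required cut.

If $|aw|\le H$, we show that $z$ is supported. For a lower constraint $L\sqsubseteq^?z$, apply Lemma 2.1(a) to $\sigma(L)\sqsubseteq\exists a.(\exists w.C)$. The resulting atom is subsumed by $\exists aw.C$, and there are three cases.

- It belongs to $S$ and subsumes $\sigma(L)$. Then it lies in $\mathsf{tp}(L)\cap P_{p[a]}(\tau)$.
- $L=x\sqcap y$, and it is a top-level atom of $\sigma(x)$ or $\sigma(y)$. Then $x$ or $y$ lies in $P_{p[a]}(\tau)$.
- $L=\exists r.x$, and it is $\exists r.\sigma(x)$. Then $\sigma(x)\sqsubseteq\exists w'w.C$ for some $w'$ with $a\Rightarrow^*rw'$. Hence $(r,x,a)\in Q_p(\tau)$, provided that $H_\beta\ge|w'w|$.

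Since $|aw|\le H$, this imposes only finitely many requirements on each $H_\beta$.

*Condition (VII).* Let $x\in P(u,i)$. Then $\sigma(x)\sqsubseteq\sigma(u)$, so every set $P_p(\tau)$ that contains $u$ contains $x$. It remains to show that $u\in P_{(\beta,w)}(u',j)$ with $w\ne\varepsilon$ implies $x\in P_{(\beta,w)}(u',i-1)$.

Choose $C$ with $\sigma(x)\sqsubseteq C\sqsubseteq\sigma(u)$ and $h(C)=\mu(x,u)$. Then $h(C)=k_{i'}$ for some $i'\le i$. Since $C\sqsubseteq\exists w.\sigma(u')$, Lemma 2.1(b) gives $C'\sqsubseteq\sigma(u')$ with $\sigma(x)\sqsubseteq\exists w.C'$, where $h(C')=0$ or $h(C')<k_{i'}$. The level of $C'$ is thus at most $i-1$. ∎

### 5.3. Complexity

Let the *label* of a node $p$ consist of $B_p$, the sets $P_p(\tau)$, and a flag saying whether $p$ is a root. Its *profile* consists of its label, the sets $Q_p(\tau)$, and the labels of its successors, if any. Profiles have polynomial size.

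Given the global sets, all conditions except (VI) and (VIII) are properties of single profiles. Conditions (VI) and (VIII) depend only on the set of profiles that occur.

The sets $Q_p(\tau)$ can be computed from the leaves upwards. Since RIs have length at most two and rewriting takes place at the left end, $(r,x,a)\in Q_p(\tau)$ holds iff there is a role name $a'$ with $a\Rightarrow^*a'$ such that
$$a'=r\text{ and }x\in P_p(\tau),\qquad\text{or}\qquad(r,x,b)\in Q_{p[b']}(\tau)\text{ for some RI }b\circ b'\sqsubseteq a'.\tag{7}$$

**Lemma 5.4.** *If there is a certificate, then there is one of exponential size with the same token graph.*

*Proof.* For each profile that occurs, keep one node of least rank with this profile. Redirect every edge leaving a kept node to the kept node with the profile of its old endpoint. The old ranks decrease along the new edges, so the new graph is acyclic. By (7) and induction on the old rank, the sets $Q_p(\tau)$ are unchanged. Hence every kept node retains its profile, and the set of profiles is the same as before. ∎

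**Theorem 5.5.** *Unification in $\mathcal{EL}^+$ is in NExpTime. It is in ExpTime for cycle-restricted ontologies.*

*Proof.* By Lemmas 5.2–5.4, $\Gamma$ has a unifier iff there is a certificate of exponential size. We guess one and check it in exponential time, using (7), Lemma 4.3, and the polynomial subsumption test.

For cycle-restricted $\mathcal O$, we may replace (VIII) by the requirement that all arrows are serial and descend in some linear order on $V$. We try all exponentially many choices of this order and of the global sets. For each choice, let $\mathcal P$ be the set of profiles that satisfy this requirement and all conditions other than (VI) and (VIII).

A profile in $\mathcal P$ is *generated* if it is a leaf profile obeying (7), or if one can choose previously generated profiles for its successors that match its successor labels and yield its sets $Q$ by (7). The generated profiles can be computed in exponential time, since a choice of successors has polynomial size. We repeatedly delete all profiles that are not generated or that have no root in $\mathcal P$ as required by (VI).

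The profiles of a certificate with the chosen data are never deleted. Conversely, if the final set is nonempty, then its elements, with the successors used to generate them, form a finite certificate. ∎

## 6. Lower bounds

### 6.1. General ontologies

A set of RIs is *acyclic* if the role names can be ordered so that, in each RI, those on the left are smaller than the one on the right. Such sets meet the regularity restriction of OWL 2.

**Theorem 6.1.** *Unification in $\mathcal{EL}^+$ is NExpTime-complete. Hardness holds even if the RIs are acyclic and all GCIs have the form $A\sqsubseteq\exists r.B$ for concept names $A,B$.*

*Proof.* We reduce from the following NExpTime-complete problem [15]. Given a set of tiles, horizontal and vertical compatibility relations, a tile $t_0$, and $n\ge1$ in unary, can the $2^n\times2^n$ square be tiled with $t_0$ at the origin?

*Cells and patterns.* Let $k=2n+1$, and let $\Sigma_1,\dots,\Sigma_k$ be disjoint sets of role names. The set $\Sigma_1$ represents the tiles, and each other $\Sigma_j$ represents the two values of one bit. A *cell* is a word in $\Sigma_1\cdots\Sigma_k$. It encodes a tile and two $n$-bit coordinates.

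Two cells, possibly equal, *clash* if one of them puts a tile other than $t_0$ at the origin, or if one is the right or upper neighbour of the other and their tiles are incompatible. Counting both orders, there are six reasons for a clash. A tiling is the same as a set of cells, one for each pair of coordinates, without clashes.

Each reason is a conjunction of conditions that read at most two letters of either cell. For example, with the least significant bit first, $x'=x+1$ holds iff

- $x_1\ne x_1'$,
- for $j<n$, we have $x_{j+1}\ne x'_{j+1}$ exactly if $(x_j,x'_j)=(1,0)$, and
- $(x_n,x_n')\ne(1,0)$.

The absence of a clash is thus witnessed by six failing conditions and the letters they read. Call a product $\Sigma_1'\cdots\Sigma_k'$ with $\Sigma'_j\subseteq\Sigma_j$ a *pattern*. Listing all witnesses gives, in polynomial time, a set $\Pi$ of pairs of patterns such that $w,w'$ do not clash iff $(w,w')\in\alpha\times\alpha'$ for some $(\alpha,\alpha')\in\Pi$.

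*The GCIs.* We build a graph whose edges are labelled by patterns. An edge is *free* if its label contains all cells. Start with vertices $o_0,\dots,o_4$, free edges $o_0\to o_1\to o_2\to o_3\to o_4$, and free edges from $o_2,o_3,o_4$ to $o_0$. For each $(\alpha,\alpha')\in\Pi$, add vertices $g,g',g''$ with edges
$$g\xrightarrow{\alpha}g',\qquad g'\xrightarrow{\alpha'}g,\qquad g''\xrightarrow{\alpha\cap\alpha'}g''.$$
Give each of these three vertices a free edge from $o_1$ and a free edge to $o_0$. Closed walks of length two use only the displayed edges. Hence two cells can be read along such a walk iff they do not clash.

Introduce a constant $A_q$ for each vertex $q$. For an edge from $q$ to $q'$ labelled $\Sigma'_1\cdots\Sigma'_k$, let $A^0=A_q$ and $A^k=A_{q'}$, take new constants $A^1,\dots,A^{k-1}$, and add the GCIs $A^{j-1}\sqsubseteq\exists a.A^j$ for all $a\in\Sigma'_j$.

*The RIs and constraints.* We use variables $X,Y_1,\dots,Y_k$ and new roles $s_j$, $p$, and $p_a$. The problem contains $Y_k\sqsubseteq^?\exists s_k.X$ and the following constraints, and the ontology contains the RIs shown next to them:
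$$\begin{array}{lll}
\exists p_a.Y_{j-1}\sqsubseteq^?Y_j,\quad&p_a\circ s_{j-1}\circ a\sqsubseteq s_j\quad&(2\le j\le k,\ a\in\Sigma_j),\\
\exists p.X\sqsubseteq^?Y_1,&p\circ a\sqsubseteq s_1&(a\in\Sigma_1).
\end{array}$$
These RIs are acyclic.

*From a unifier to a tiling.* Let $\sigma$ be a unifier. No role $s_j$, $p$, or $p_a$ occurs in $S$. By Lemma 2.1(a), $\exists p_a.\sigma(Y_{j-1})\sqsubseteq\exists s_j.C$ therefore implies $\sigma(Y_{j-1})\sqsubseteq\exists s_{j-1}a.C$. Downward induction on $j$ gives $\sigma(Y_j)\sqsubseteq\exists s_jv.\sigma(X)$ for all $v\in\Sigma_{j+1}\cdots\Sigma_k$. One more application of Lemma 2.1(a) gives, for each pair of coordinates, a cell $w$ with these coordinates and $\sigma(X)\sqsubseteq\exists w.\sigma(X)$.

Let $w,w'$ be two of these cells. Lemma 4.4 and (S2) give $d\in S$ with $d\sqsubseteq\exists ww'.d$. The letters of cells cannot be rewritten, and all existential restrictions in $S$ have constants as fillers. Repeated use of Lemma 2.1(a) thus yields a constant $A\sqsubseteq d$ with $d\sqsubseteq\exists ww'.A$. Hence $A\sqsubseteq\exists ww'.A$.

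Now consider the model whose elements are the constants, in which each constant holds only at itself and the role edges are exactly those given by the GCIs. It satisfies the RIs because $p$ and all $p_a$ are empty. In this model, $ww'$ labels a closed path at $A$. Only the constants $A_q$ have $\Sigma_1$-successors, so $w,w'$ can be read along a closed walk of length two. They therefore do not clash.

*From a tiling to a unifier.* Let $W$ be the set of cells of a tiling. Form a token graph with one vertex, the places $A_q$, and an arrow for each $w\in W$. This arrow relates $A_q$ to $A_{q'}$ if some edge from $q$ to $q'$ has $w$ in its label.

There are closed free walks at $o_0$ of lengths $3$, $4$, and $5$, and thus of every length at least $3$. From every vertex, there are free walks of every length at least $5$ to $o_0$, and of every length at least $7$ to each vertex $g$ or $g''$. So (S1) holds with $N=5$. For (S2), use $o_0$ for cycles of length at least $3$. For cycles of length $2$ or $1$, use the vertex $g$ or $g''$, respectively, of a pair in $\Pi$ that witnesses the absence of a clash.

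Lemma 4.7, with $G_u=\top$, gives a term $T$ with $T\sqsubseteq\exists w.T$ for all $w\in W$. Put
$$\sigma(X)=T,\qquad\sigma(Y_j)=\bigsqcap\{\exists s_jv.T\mid v\in\Sigma_{j+1}\cdots\Sigma_k\}.$$
The constraints involving $Y_j$ for $j\ge2$ hold by this definition and the RIs. The constraint $\exists p.X\sqsubseteq^?Y_1$ holds because $W$ has a cell for each pair of coordinates. ∎

### 6.2. Cycle-restricted ontologies

An ontology without GCIs is cycle-restricted. Otherwise, Lemma 4.4 with $S=\{\top\}$ would give $\top\sqsubseteq\exists w.\top$ for some $w\ne\varepsilon$, which fails when all roles are empty.

**Theorem 6.2.** *Unification in $\mathcal{EL}^+$ w.r.t. cycle-restricted ontologies is ExpTime-complete. Hardness holds even without GCIs.*

*Proof.* We encode pushdown games. The control states are variables, and the stack alphabet $\Delta$ is a set of role names that includes a bottom symbol $\#$. Each state has a set of *requests*, and each request is a set of *moves* $(\mathrm{pop}\ a,Y)$ with $a\ne\#$ or $(\mathrm{push}\ b,Y)$.

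In a position $(X,v)$, Spoiler picks a request of $X$, and Prover picks an applicable move from it. A pop move leads from $(X,av')$ to $(Y,v')$, and a push move leads from $(X,v)$ to $(Y,bv)$. A player who cannot choose loses. Play starts in $(X_0,\#)$.

Take the RIs $p_b\circ b\circ a\sqsubseteq a$ for $a,b\in\Delta$, where the $p_b$ are new roles. Take the constraint $X_0\sqsubseteq^?\exists\#.\top$ and, for each request of each state $X$, the constraint
$$\bigsqcap_{(\mathrm{pop}\ a,Y)}\exists a.Y\ \sqcap\bigsqcap_{(\mathrm{push}\ b,Y)}\exists p_b.Y\ \sqsubseteq^?\ X,$$
where the conjunctions range over the moves of the request.

The only words derivable from $a\in\Delta$ are $a$ and the words $p_bba$. If $\sigma$ is a unifier, Lemma 2.1(a) thus lets Prover stay within the positions $(X,v)$ with $\sigma(X)\sqsubseteq\exists v.\top$, so he never loses. Conversely, suppose that Prover has a strategy that never loses and reaches only finitely many positions. Then $\sigma(X)=\bigsqcap\{\exists v.\top\mid(X,v)\text{ is reached}\}$ defines a unifier.

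We finish with the standard simulation of alternating machines by such games (cf. [16]). Fix an alternating Turing machine that uses polynomial space, halts on all branches, and accepts an ExpTime-complete language [11]. We may assume that each non-halting configuration has two successors. On a given input, configurations are words of a fixed length $n$ that begin and end with markers. Each inner letter of the $i$-th successor is a function of the three old letters at the same and the adjacent positions.

The game first pushes the initial configuration and then proceeds in rounds. If the last configuration pushed is accepting, Spoiler has no request. If it is rejecting, he has the empty request. Otherwise, Prover or Spoiler chooses $i\in\{1,2\}$, according to whether the configuration is existential or universal. Prover then pushes $n$ letters, the first and last of which must be the end markers. After each inner letter, Spoiler may challenge it. A challenge pops $n+2$ letters and ends the game, and Prover wins iff the challenged letter agrees with the last three letters popped. Polynomially many control states suffice.

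If the machine accepts, Prover follows an accepting computation tree. He never loses and reaches only finitely many positions. If it rejects, Spoiler follows a rejecting strategy and challenges the first wrong letter, if any, so Prover loses. Hence the unification problem is solvable iff the machine accepts. The upper bound is Theorem 5.5. ∎

## 7. Related work

The closest results are the NP procedures of Baader, Borgwardt, and Morawska for cycle-restricted ontologies with role hierarchies and transitive roles [1, 2, 3]. Baader and Fernández Gil [6] treat the same setting without the top concept. Hybrid unification [7] allows unrestricted $\mathcal{EL}$ TBoxes and is NP-complete, but its solutions are cyclic definitions under a greatest fixpoint semantics. The need to find *finite* terms is what leads to the conditions of Section 4.

Recording which atoms subsume each variable under a given solution, and rebuilding a solution from this record, is the locality technique of Baader and Morawska [8]. For dismatching, Baader, Borgwardt, and Morawska [4] apply it after adding witness atoms that do not occur in the input. Our certificates are records of this kind for a much larger supply of atoms.

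Lemma 4.6 has close precedents. Marker constructions that respect periodic points go back to Krieger [14] and Boyle [10]. In work with Marti and Sweering, van Gool [13] decides unification for the temporal logic of "next" by characterizing the homomorphic images of de Bruijn graphs. Conditions (S1) and (S2) correspond to their notions of power-connectedness and cycle-connectedness, and Lemma 4.6 should be seen as a variant of that characterization. We gave a proof because we need paths in an arbitrary graph, as well as property (ii).

## 8. Conclusions

Unification in $\mathcal{EL}^+$ is decidable w.r.t. arbitrary ontologies. For cycle-restricted ontologies, role chains raise the complexity from NP to ExpTime, and dropping the cycle restriction raises it to NExpTime. The proof of Lemma 5.2 is effective, so a unifier can be computed whenever one exists.

Both lower bounds use role chains, and we do not claim that our upper bounds are optimal for fragments without them. The RIs in Theorem 6.2 do not meet the regularity restriction of OWL 2. The exact complexity for ontologies that are both regular and cycle-restricted therefore remains to be determined, as does the size of smallest unifiers.
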